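# Kardar–Parisi–Zhang Equation in the Zero Tension Limit in (d+1) Dimensions: Height Statistics Beyond the Singularity Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A closed generating function is known for the height and its gradients in the zero tension Kardar–Parisi–Zhang (KPZ) equation. It was derived for times before singularities form. We prove that it describes the upper tail of the physical ($\nu\to0$) height at every time and in every dimension, with an exponentially small error. This gives the tail of the probability distribution function (PDF) with its exact prefactor. It also gives the long-time rate function of the growth velocity to all orders at large velocity. The closed PDF is shown to lose positivity at every $t>0$, so that there is no positive critical time. Instead, the fraction of characteristics lost to singularities behaves as $\exp(-a/t^3)$, and the constant $a$ is found exactly.

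## 1 Introduction

Growing interfaces are commonly modelled by stochastic equations for a coarse grained height. The linear theory is due to Edwards and Wilkinson [1], and lateral growth was included by Kardar, Parisi and Zhang [2]. On $\mathbb R^d$, with a flat initial surface, their equation is

$$
\partial_t h-\frac{\alpha}{2}|\nabla h|^2=\nu\nabla^2h+f,\qquad h(x,0)=0. \tag{1}
$$

We take $\alpha>0$ and a centred Gaussian force with

$$
\langle f(x,t)f(x',t')\rangle=K(x-x')\,\delta(t-t'). \tag{2}
$$

From now on $\nabla^2$ denotes the Hessian matrix. We assume that $K$ is smooth, tends to zero at infinity, and satisfies $\nabla^2K(0)=-K(0)\ell^{-2}\mathbb 1$. An example is $K\propto e^{-|x|^2/\sigma^2}$, for which $\ell=\sigma/\sqrt2$.

Length, time and height are measured in the units $\ell$, $t_0=(\ell^4/\alpha^2K(0))^{1/3}$ and $(K(0)t_0)^{1/2}$. Then $\alpha=K(0)=\ell=1$, and for some $k_0\in(0,\frac12]$,

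$$
k_0\min(|y|^2,1)\le 1-K(y)\le \tfrac12|y|^2 . \tag{3}
$$

We also write $\kappa=\max_{|e|=1}(e\cdot\nabla)^4K(0)$. The Gaussian covariance has $\kappa=3$.

At $\nu=0$ the characteristics of eq. (1) cross and the height becomes multivalued. The limit $\nu\to0$ keeps the highest branch (the Maxwell rule), which produces sharp valleys [3,4]. Put $W(s,x)=\int_0^sf(x,r)\,dr$. The physical height is then defined by

$$
h(x,t)=\max_{\gamma(t)=x}A(\gamma),\qquad A(\gamma)=\int_0^tW(ds,\gamma_s)-\frac12\int_0^t|\dot\gamma_s|^2ds . \tag{4}
$$

Paths have square integrable derivative. The first integral means $W(t,\gamma_t)-\int_0^t\nabla W(s,\gamma_s)\cdot\dot\gamma_s\,ds$. Thus $-h$ is the ground state energy of a directed polymer.

Following work in one and two dimensions [5], Bahraminasab, Tabei, Masoudi, Shahbazi and Rahimi Tabar [6] solved the $\nu=0$ master equation for the joint PDF of $h$ and $\nabla h$ in any dimension. They found that the solution loses positivity. They placed this loss at a time $t_c$ of order $t_0$, identified $t_c$ with the singularity time, and restricted the physical use of the solution to $t<t_c$. A similar loss of positivity occurs in the harmonic approximation to the polymer correlator [7].

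For the physical height, the optimal fluctuation method of Kolokolov and Korshunov [8] predicts the leading exponent $-H^2/2t$ of the upper tail. In $d=1$, Fyodorov, Le Doussal, Rosso and Texier [9] computed the mean number of equilibria of a confined polymer, also at fixed energy, using the Kac–Rice formula and a Riccati equation. Such counts bound the tail from above, but do not say whether an equilibrium is the global optimum. For smooth Gaussian fields on finite dimensional manifolds, Taylor, Takemura and Adler [10] proved that a signed count of critical points approximates the tail of the maximum with exponential accuracy. Rigorous ground state large deviations are also known for mean field spin glasses [11], and the polymer free energy is known as $d\to\infty$ [12].

In this paper the principle of [10] is established for the infinite dimensional problem (4), at fixed $d$ and uniformly in time. To our knowledge, neither the resulting two-sided estimate nor the sharp tails that follow from it have been obtained before. Section 2 states and discusses the results. The proofs are in Appendices A–D.

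## 2 Joint PDF of height and its gradients at arbitrary times

Let $P(dH,du)$ be the law of $(h,\nabla h)$ at a fixed point, with $h$ given by eq. (4). Let $P_0$ be the solution found in [6]. Its generating function $\int e^{\theta H+i\mu\cdot u}dP_0$ is

$$
Z(\theta,\mu,t)=\cosh^{d/2}(t\sqrt\theta)\,\exp\left[\frac{\theta^2t}{2}-\frac{|\mu|^2\tanh(t\sqrt\theta)}{2\sqrt\theta}\right]. \tag{5}
$$

This is eqs. (6) and (7) of [6] with $\lambda=i\theta$ and $k=K/2$, and with the mean height $dt^2/4$ restored. We abbreviate $Z(\theta)=Z(\theta,0,t)$. The positive constants $c,C,\Omega_0$ depend only on $d$ and $K$ unless stated otherwise, and $c,C$ may change from line to line.

Follow one characteristic up to time $t$. Let $S$ be its action, $p_t$ its slope, and $J_t$ the Jacobian matrix of its endpoint with respect to its starting point. Let $\Sigma$ be the event that it attains the maximum in eq. (4). Appendix A shows that, for all $t$ and all bounded measurable $F$,

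$$
\int F\,dP_0=\langle F(S,p_t)\det J_t\rangle,\qquad \int F\,dP=\langle F(S,p_t)\det J_t\,1_\Sigma\rangle . \tag{6}
$$

So $P_0$ counts every branch of the multivalued height with the sign of its Jacobian, while $P$ counts only the highest branch. Our main result compares the two.

**Theorem 1.** *Let $d\ge1$, $t>0$, $\theta\ge0$ and $\Omega=\max(\sqrt\theta,1/t)$. If $\Omega\ge\Omega_0$, then*

$$
\left|\ln\langle e^{\theta h(x,t)}\rangle-\frac{\theta^2t}{2}-\frac d2\ln\cosh(t\sqrt\theta)\right|\le t\,e^{-c\Omega^3}. \tag{7}
$$

*If in addition $t\le c\Omega^2$, then*

$$
\int e^{\theta H}\,|P-P_0|(dH,du)\le Z(\theta)\,e^{-c\Omega^3}. \tag{8}
$$

There is no upper limit on $t$ in eq. (7). It holds in particular when the sharp valleys are fully developed.

**Corollary.** *For every fixed $t>0$, as $H\to\infty$,*

$$
\mathrm{Prob}(h>H)=\left(1+O(e^{-c(H/t)^{3/2}})\right)P_0\big((H,\infty)\times\mathbb R^d\big), \tag{9}
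$$

$$
\mathrm{Prob}(h>H)=(1+o(1))\,\frac{2^{-d/2}}{H}\sqrt{\frac t{2\pi}}\;\exp\left[-\frac{H^2}{2t}+\frac d2\sqrt{tH}\right]. \tag{10}
$$

*The following limits exist for $\theta\ge0$ and $v>0$. As $\theta\to\infty$ and $v\to\infty$ they satisfy*

$$
\Lambda(\theta)=\lim_{t\to\infty}\frac1t\ln\langle e^{\theta h}\rangle=\frac{\theta^2}{2}+\frac d2\sqrt\theta+O(e^{-c\theta^{3/2}}), \tag{11}
$$

$$
\begin{aligned}
-\lim_{t\to\infty}\frac1t\ln \mathrm{Prob}(h\ge vt)&=\sup_{\theta\ge0}\left[\theta v-\frac{\theta^2}2-\frac d2\sqrt\theta\right]+O(e^{-cv^{3/2}})\\
&=\frac{v^2}{2}-\frac d2\sqrt v+\frac{d^2}{32v}+O(v^{-5/2}).
\end{aligned} \tag{12}
$$

Equation (10) confirms the exponent predicted in [8]. It adds a diverging correction that depends on $d$, and it fixes the prefactor. In the original units the two explicit terms of eq. (11) are $\frac12K(0)\theta^2+\frac d2(\alpha|K''(0)|\theta)^{1/2}$. There are no power law corrections, and the rest of the shape of $K$ enters only the exponentially small remainder.

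The mechanism is the following. The weight $e^{\theta h}$ gives the force a mean $\theta K(y)$, centred on the characteristic. This mean acts on competing paths as a confining potential of curvature $\theta$, so they rarely win. The remainder in eq. (11) has the same form as the rate of extra equilibria found in [9] for strong external confinement.

We next turn to positivity and to the singularity time. Let $m(t)$ be the mass of the negative part of the height marginal of $P_0$. Let $\rho(t)=\mathrm{Prob}(\Sigma^c)$ be the mean fraction of characteristics removed by the Maxwell rule. Let $\varpi=2\int_0^1(1-x^4)^{-1/2}dx\approx2.622$ be the lemniscate constant.

**Theorem 2.** *In every dimension, $m(t)>0$ and $\rho(t)>0$ for all $t>0$. As $t\to0$,*

$$
\ln\rho(t)=-\frac{\varpi^4}{24\kappa\,t^3}+O(t^{-3/2}), \tag{13}
$$

$$
\exp\left[-\frac{\pi^4+o(1)}{32\,t^3}\right]\le m(t)\le\int|P-P_0|\le\exp\left[-\frac{\varpi^4+o(1)}{24\kappa\,t^3}\right]. \tag{14}
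$$

The first assertion has a short proof. By Appendix A, eq. (5) is an absolutely convergent integral for $\theta>-\pi^2/4t^2$. If the height marginal of $P_0$ were nonnegative, Jensen's inequality would give $Z(\theta)\ge e^{\theta dt^2/4}$. But for negative $\theta$ we have $Z(\theta)=e^{\theta^2t/2}\cos^{d/2}(t\sqrt{|\theta|})$, which tends to zero as $\theta\downarrow-\pi^2/4t^2$. This is a contradiction.

Therefore the time $t_c$ of [6], read as a threshold for positivity, is zero. The scale identified there is a crossover time. For the Gaussian covariance, $\ln\rho\simeq-0.6565\,(t_0/t)^3$ in the original units. The far right tail of $P_0$ is positive and, by eq. (9), accurate at all times.

To summarize, the closed solution is never exactly the law of the physical height. It is exponentially accurate when the time is short or the height is large, and this determines the upper tail in every dimension. Our estimates do not cover typical fluctuations at long times. The best constant $c$ in Theorem 1 and the gap between the two constants in eq. (14) remain open.

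## Appendix A

In this appendix we prove eq. (6) and set up the equations along a characteristic.

**Characteristics.** By Gaussian tail bounds and the Borel–Cantelli lemma, almost surely each spatial derivative of $W$ is $O(\ln(e+|x|))$, uniformly for $s\le t$. Hence the kinetic term dominates in eq. (4). The maximum is attained, and $\int|\dot\gamma|^2$ is bounded over maximizers, locally uniformly in $x$.

A maximizer solves the Euler–Lagrange equations with a free initial point $a$:

$$
\dot X_s=-p_s,\qquad p_s=\int_0^s\nabla W(dr,X_r),\qquad X_0=a .
$$

In the variables $X$ and $p-\nabla W(s,X)$ these are ordinary differential equations. Their right side grows at most like $R\ln R$ in the norm $R$ of the variables. So solutions are global, unique and smooth in $a$. Put $S(a)=A(X(a))$ and $J_s=\partial X_s/\partial a$.

If $\gamma$ is a maximizer for $x$, then $h(x+z,t)\ge A(\gamma+z)$, with equality at $z=0$. The right side has gradient $p_t$ at $z=0$. Thus $h$ is locally Lipschitz, and at a point of differentiability every maximizer has $p_t=\nabla h$. By uniqueness for the differential equations, almost every $x$ has exactly one maximizer.

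Along a maximizer, $\det J_s>0$ for $s<t$. This is Jacobi's condition. Indeed, suppose that $J_se=0$ for some $e\ne0$. The variation equal to $J_re$ for $r\le s$ and to zero afterwards is a null direction of the nonpositive second variation. It therefore solves the linearized equation. Since it vanishes on $[s,t]$, it vanishes identically, which contradicts $J_0=\mathbb 1$.

**Change of variables.** Let $\mathcal S$ be the closed set of $a$ whose characteristic is a maximizer. For $g\ge0$ with $\int g=1$, the area formula gives

$$
\int g(x)F(h,\nabla h)\,dx=\int_{\mathcal S}g(X_t(a))\,F(S(a),p_t(a))\det J_t(a)\,da .
$$

The fields $X_t(a)-a$, $S$, $p_t$, $J_t$ and $1_{\mathcal S}$ are jointly stationary in $a$. Averaging, and using $\int g(a+X_t(0))\,da=1$, gives the second identity in eq. (6).

Without the restriction to $\mathcal S$, the same argument shows that $\langle F\det J_t\rangle$ is the mean of $\sum F\,\mathrm{sign}\det J_t$ over all branches above a point. We identify this signed measure with $P_0$ below.

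**Moving frame.** Take $a=0$ and set $\widetilde W(s,y)=\int_0^sW(dr,X_r+y)$. Since $X$ is adapted and continuously differentiable, this is an Itô integral. The covariation of $\widetilde W(\cdot,y)$ and $\widetilde W(\cdot,y')$ is $sK(y-y')$. By Lévy's theorem, $\widetilde W$ has the law of $W$.

For every path $\eta$ we also have $\int W(ds,X+\eta)=\int\widetilde W(ds,\eta)$. This is clear when $W$ is smooth in time, and follows in general by approximation with $X$ fixed. From now on we write $W$ for $\widetilde W$. Then

$$
p_s=\nabla W(s,0),\qquad S=W(t,0)-\frac12\int_0^t|p_s|^2ds,\qquad d\dot J=-\nabla^2W(ds,0)\,J,
$$

with $J_0=\mathbb 1$ and $\dot J_0=0$. For $\eta(t)=0$, integration by parts gives

$$
A(X+\eta)-A(X)=\int_0^t\left[W(ds,\eta)-W(ds,0)-\eta\cdot\nabla W(ds,0)\right]-\frac12\int_0^t|\dot\eta|^2 . \tag{A1}
$$

**Tilted measure.** Let $\theta=\omega^2\ge0$. The process $p$ is a standard Brownian motion. Write

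$$
W(s,y)=-\nabla K(y)\cdot p_s+W^\perp(s,y).
$$

Then $W^\perp$ is independent of $p$. Since $K$ is even, $W(s,0)$ and $\nabla^2W(s,0)$ depend only on $W^\perp$. The Cameron–Martin formula gives

$$
\langle e^{\theta S}\rangle=e^{\theta^2t/2}\cosh^{-d/2}(\omega t). \tag{A2}
$$

Let $Q$ be the probability measure with density $e^{\theta S}/\langle e^{\theta S}\rangle$. Under $Q$, the processes $W^\perp$ and $p$ remain independent and Gaussian. The first acquires the mean $\theta sK(y)$. The components of the second are centred and independent, with covariance

$$
\frac{\sinh(\omega s)\cosh(\omega(t-s'))}{\omega\cosh\omega t},\qquad s\le s' .
$$

This is the Green function of $-\partial_s^2+\theta$ with a Dirichlet condition at $0$ and a Neumann condition at $t$. As an operator it decreases with $\theta$, and its norm is $(\theta+\pi^2/4t^2)^{-1}$.

It follows that $W^\circ=W-\theta sK$ is centred under $Q$, and that *its covariance is dominated by the original covariance of $W$.* Moreover, for a unit vector $e$ and a deterministic function $\xi$,

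$$
\mathrm{Var}_Q(e\cdot p_s)\le\frac{\tanh\omega t}{\omega}\le\frac1\Omega,\qquad \mathrm{Var}_Q\int p\cdot\xi\,ds\le\frac1{\Omega^2}\int|\xi|^2ds . \tag{A3}
$$

Let $G(\eta)$ be the first integral of eq. (A1) with $W^\circ$ in place of $W$. Then

$$
\Sigma=\{G(\eta)\le M(\eta)\text{ whenever }\eta(t)=0\},\qquad M(\eta)=\int_0^t\left[\tfrac12|\dot\eta|^2+\theta(1-K(\eta))\right]ds. \tag{A4}
$$

**The Jacobian.** Under $Q$, the matrix $B_s=\nabla^2W^\circ(s,0)$ is a Brownian motion independent of $p$. Its covariance tensor $\partial_{ijkl}K(0)$ is fully symmetric, and

$$
d\dot J=(\theta\,ds-dB)J . \tag{A5}
$$

Apply the standard moment bound for linear stochastic equations to the pair $(J,\dot J/\Omega)$. For $\Omega\ge1$, any real $\theta$ with $|\theta|\le3\Omega^2$, and any $r\ge1$, solutions of eq. (A5) satisfy

$$
\langle|\det J_t|^r\rangle\le C_re^{C_r\Omega t}. \tag{A6}
$$

Put $\varphi_s=\cosh\omega(t-s)$, $\psi_s=\omega^{-1}\sinh\omega(t-s)$ and $Y=\varphi J+\psi\dot J$. Then $dY=-\psi\,dB\,J$.

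The derivative $\partial^2\det Y/\partial Y_{ia}\partial Y_{jb}$ is antisymmetric in $i,j$. The covariation of $Y_{ia}$ and $Y_{jb}$ is symmetric in $i,j$. So $\det Y$ has no Itô correction, and since all moments are finite it is a martingale. This gives

$$
\langle\det J_t\rangle_Q=\cosh^d(\omega t). \tag{A7}
$$

Combining eqs. (A2) and (A7) with the Gaussian law of $p_t$ yields

$$
\langle e^{\theta S+i\mu\cdot p_t}\det J_t\rangle=Z(\theta,\mu,t).
$$

By independence and the Cameron–Martin formula, $\langle e^{\theta S}|\det J_t|\rangle$ is finite for $\theta>-\pi^2/4t^2$. The identity therefore extends analytically to $\mathrm{Re}\,\theta>-\pi^2/4t^2$. This proves the first identity in eq. (6). We also obtain

$$
\frac{\langle e^{\theta h}\rangle}{Z(\theta)}=\frac{\langle\det J_t\,1_\Sigma\rangle_Q}{\cosh^d(\omega t)} . \tag{A8}
$$

## Appendix B

In this appendix we control all competing paths at once. Entropy and concentration estimates for such path families go back to work on the parabolic Anderson model [13]. We use the following facts about centred Gaussian processes and covering numbers.

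- *Borell–TIS inequality* [14]. If $\mathrm{Var}\,G\le\sigma^2$, then $\sup G$ exceeds its mean by $r$ with probability at most $e^{-r^2/2\sigma^2}$.
- *Dudley's bound* [14]. We have $\langle\sup G\rangle\le C\int_0^{2\sigma}\sqrt{\ln\mathcal N(\epsilon)}\,d\epsilon$. Here $\mathcal N$ is the covering number for the standard deviation of increments.
- *Anderson's inequality* [15]. Decreasing the covariance cannot decrease the probability of a symmetric convex set.
- *Gaussian correlation inequality* [16]. The probability of an intersection of closed symmetric convex sets is at least the product of their probabilities.
- *Entropy of a Sobolev ball* [17]. The set $\{\xi:[0,1]\to\mathbb R^d:\ \xi(1)=0,\ \int|\dot\xi|^2\le1\}$ is covered by $e^{C/\epsilon}$ balls of radius $\epsilon$ in $L^2$.

Our events are defined by countably many linear constraints, so the finite dimensional forms of these inequalities apply by passing to the limit.

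Divide $[0,t]$ into $n=\lceil\Omega t\rceil$ equal blocks. Since $\Omega t\ge1$, their length $\delta$ lies in $[1/2\Omega,1/\Omega]$. If $n\ge2$, then $\theta=\Omega^2$.

**Lemma.** *For $\Omega\ge\Omega_0$ there is a set $\mathcal G$ of fields with*

$$
Q(W^\circ\in\mathcal G)\ge\exp(-Cne^{-c\Omega^3}) \tag{B1}
$$

*and the following property. If $W^\circ\in\mathcal G$, then $|G(\eta)|\le M(\eta)$ whenever $\eta(t)=0$, and $\|B_s-B_{s_1}\|\le\Omega/8$ throughout each block $[s_1,s_2]$.*

**Proof.** For an interval $D$, let $G_D$ be the part of the integral $G$ over $D$, and put

$$
E_D(\eta)=\int_D\left[|\dot\eta|^2+\Omega^2(1-K(\eta))\right]ds .
$$

If $\eta(t)=0$, then $M\ge E_{[0,t]}/3$. This is immediate for $\theta=\Omega^2$. For $\Omega=1/t$ it follows from eq. (3) and $\int|\eta|^2\le\frac12t^2\int|\dot\eta|^2$. It therefore suffices, for each $\eta$, to partition $[0,t]$ into intervals on which $|G_D|\le E_D/3$.

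Call a block *near* if $|\eta|\le1$ throughout it, and *far* otherwise.

*Near blocks.* Let $\epsilon_0=k_0/6<1/8$. For a block $I=[s_1,s_2]$ define

$$
\mathcal G_I=\Big\{\sup_{s\in I,\,|y|\le1}\|\nabla^2W^\circ(s,y)-\nabla^2W^\circ(s_1,y)\|\le\epsilon_0\Omega\Big\}.
$$

This event implies the required bound on $B$. Anderson's inequality, Brownian scaling and Borell–TIS give

$$
Q(\mathcal G_I^c)\le Ce^{-c\Omega^2/\delta}\le Ce^{-c\Omega^3}.
$$

Let $R(s,y)$ be $W^\circ(s,y)-W^\circ(s_1,y)$ minus its first order Taylor polynomial at $y=0$. On $\mathcal G_I$ we have $|R|\le\frac12\epsilon_0\Omega|y|^2$ and $|\nabla R|\le\epsilon_0\Omega|y|$ for $|y|\le1$. Also

$$
G_I(\eta)=R(s_2,\eta_{s_2})-\int_I\nabla R(s,\eta)\cdot\dot\eta\,ds,\qquad |\eta_{s_2}|^2\le2\Omega\int_I|\eta|^2+2\int_I|\eta||\dot\eta| .
$$

Hence on a near block, by eq. (3),

$$
|G_I|\le\epsilon_0\int_I\left(2\Omega^2|\eta|^2+|\dot\eta|^2\right)\le E_I/3 .
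$$

*Far blocks.* On a far block, either $|\eta|\ge\frac12$ throughout or $\int_I|\dot\eta|^2\ge1/4\delta$. In both cases $E_I\ge\Omega/m_0$, where $m_0=8/k_0$.

Let $D=[s_1,s_2]$ be a maximal run of consecutive far blocks, and put $j=\lceil E_D/\Omega\rceil$. Then $D$ has at most $m_0j$ blocks, and $E_D\ge j\Omega/m_0$. On $D$ the path belongs to

$$
\mathcal K_{D,j}=\Big\{\eta:\ \int_D|\dot\eta|^2\le j\Omega,\quad|\eta_{s_2}|\le1,\quad|\eta_{s_1}|\le1\text{ if }s_1>0\Big\}.
$$

For every $j\ge1$ and every interval $D$ made of at most $m_0j$ blocks, define

$$
\mathcal G_{D,j}=\Big\{\sup_{\mathcal K_{D,j}}|G_D|\le\frac{j\Omega}{3m_0}\Big\}.
$$

These events imply $|G_D|\le E_D/3$ on every run. To estimate their probability, write

$$
G_D(\eta)=\int_D\left[W^\circ(ds,\eta)-W^\circ(ds,0)\right]-\big[\eta\cdot p\big]_{s_1}^{s_2}+\int_Dp\cdot\dot\eta\,ds .
$$

By covariance domination, the first term has variance at most $4|D|$. Using eq. (A3) and $p_0=0$ for the others, we get $\mathrm{Var}_QG_D\le Cj/\Omega$ on $\mathcal K_{D,j}$. Covariance domination also bounds the standard deviation of $G_D(\eta)-G_D(\eta')$ by $2\|\eta-\eta'\|_{L^2(D)}$.

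Extend each path linearly to zero over an extra time $1/\Omega$ after $s_2$. The extended path has $\int|\dot\eta|^2\le(j+1)\Omega$, on an interval of length at most $Cj/\Omega$. Rescaling the Sobolev ball gives $\ln\mathcal N(\epsilon)\le Cj^{3/2}\Omega^{-1/2}/\epsilon$. The class contains $\eta=0$, so Dudley's bound yields

$$
\Big\langle\sup_{\mathcal K_{D,j}}|G_D|\Big\rangle_Q\le C\,(j^{3/2}\Omega^{-1/2})^{1/2}(j/\Omega)^{1/4}=Cj\,\Omega^{-1/2}.
$$

For large $\Omega$ this is less than half of $j\Omega/3m_0$, uniformly in $j$. Borell–TIS then gives $Q(\mathcal G_{D,j}^c)\le2e^{-cj\Omega^3}$.

Let $\mathcal G$ be the intersection of all the sets $\mathcal G_I$ and $\mathcal G_{D,j}$. Each is symmetric and convex. There are $n$ sets of the first kind and, for each $j$, at most $nm_0j$ of the second. The Gaussian correlation inequality gives eq. (B1). ∎

## Appendix C

In this appendix we prove Theorem 1.

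By eq. (A4) and the lemma, $Q(\Sigma^c)\le Cne^{-c\Omega^3}$. Equations (6), (A2) and (A6), with the Cauchy–Schwarz inequality, give

$$
\int e^{\theta H}|P-P_0|\le Z(\theta)\,\langle|\det J_t|\,1_{\Sigma^c}\rangle_Q\le C\,Z(\theta)\sqrt n\;e^{C\Omega t-c\Omega^3}.
$$

This proves eq. (8) when $t/\Omega^2$ is below a small constant.

For longer times this bound is useless, because the Jacobian fluctuates strongly. To prove eq. (7) we absorb the Jacobian into the probability measure. This is a Doob transform, modified so that it stays positive.

**A Riccati process with resets.** While $J$ is invertible, the symmetric matrix $U=\dot JJ^{-1}$ satisfies

$$
dU=(\theta-U^2)\,ds-dB,\qquad U_0=0 .
$$

Let $V$ solve the same equation with $V_0=0$, except that $\frac\Omega2\mathbb 1$ is added to it in two cases:

1. whenever its smallest eigenvalue reaches $-\Omega/2$;
2. at the end of any block but the last, if $V$ is not nonnegative there.

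Thus $V\ge-\Omega/2$ always, and $V\ge0$ after each reset and at the start of each block. The drift is bounded above and $B$ is continuous. So $V$ does not explode, and the number $N$ of resets is finite.

Between resets, $\Delta=V-U$ satisfies

$$
\dot\Delta=-\tfrac12\left[(U+V)\Delta+\Delta(U+V)\right].
$$

Both this equation and the resets preserve $\Delta\ge0$. On $\Sigma$, Jacobi's condition ensures that $U$ exists on $[0,t)$. Therefore

$$
\det J_t\,1_\Sigma\le\exp\int_0^t\mathrm{tr}\,V\,ds,\qquad\text{and}\qquad \det J_t=\exp\int_0^t\mathrm{tr}\,V\,ds\ \text{ if }N=0. \tag{C1}
$$

Consider the process

$$
\mathcal Y_s=\det(\varphi_s+\psi_sV_s)\,\exp\int_0^s\mathrm{tr}\,V\,dr .
$$

Between resets it is a multiple of $\det Y$ for some solution of eq. (A5). The computation leading to eq. (A7) shows that

$$
d\mathcal Y=-\mathcal Y\,\mathrm{tr}(b\,dB),\qquad b=\psi(\varphi+\psi V)^{-1}.
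$$

Since $\varphi/\psi=\omega\coth\omega(t-s)\ge\Omega$, we have $0\le b\le2/\Omega$. For the same reason, a reset multiplies $\mathcal Y$ by a factor between $1$ and $2^d$.

Let $L$ be the stochastic exponential of $-\int_0^t\mathrm{tr}(b\,dB)$. As $b$ is bounded, $Q^*=LQ$ is a probability measure. Comparing $\mathcal Y_t$ with $\mathcal Y_0$ gives

$$
L\le\frac{\exp\int_0^t\mathrm{tr}\,V\,ds}{\cosh^d\omega t}\le2^{dN}L .
$$

Together with eqs. (A8) and (C1), this yields

$$
Q^*\big(\Sigma\cap\{N=0\}\big)\le\frac{\langle e^{\theta h}\rangle}{Z(\theta)}\le\langle2^{dN}\rangle_{Q^*}. \tag{C2}
$$

**The new drift has a favourable sign.** Use the filtration generated by the whole path $p$ and by $W^\perp$ up to the current time. By Girsanov's theorem, the field

$$
W^*(s,y)=W^\circ(s,y)+\int_0^s\mathrm{tr}\big(b_r\nabla^2K(y)\big)\,dr
$$

has under $Q^*$ the law that $W^\circ$ has under $Q$. Let $G^*$ and $B^*$ be the analogues of $G$ and $B$ formed from $W^*$.

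Write $K(y)=\int\cos(k\cdot y)\,\hat K(dk)$ with $\hat K\ge0$. Since $b\ge0$,

$$
\mathrm{tr}\,b\big(\nabla^2K(y)-\nabla^2K(0)\big)=\int(k\cdot bk)(1-\cos k\cdot y)\,\hat K(dk)\ge0 .
$$

At $y=0$ this function has zero gradient and a nonnegative Hessian, which we call $\Gamma$. Consequently

$$
G\le G^*,\qquad dV=(\theta-V^2+\Gamma_s)\,ds-dB^*,\qquad\Gamma_s\ge0 . \tag{C3}
$$

**A reset requires a large increment of $B^*$.** Suppose that $V_{s_1}\ge0$. Suppose also that $\beta_s=B^*_s-B^*_{s_1}$ satisfies $\|\beta_s\|\le\Omega/8$ from $s_1$ to the end of the current block. Let $w$ be the smallest eigenvalue of $V+\beta$. Up to the next reset it is Lipschitz, and eq. (C3) gives, almost everywhere,

$$
\dot w\ge\theta-(|w|+\Omega/8)^2,\qquad w(s_1)\ge0 .
$$

While $|w|\le\Omega/8$ we have $\dot w\ge-\Omega^2/16$. So $w\ge-\Omega/16$ and $V\ge-3\Omega/16$ up to the end of the block. No reset of the first kind occurs.

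Now let $s_1$ be the start of a block that is not the last. Then $\theta=\Omega^2$, and $\dot w\ge\Omega^2/2$ whenever $|w|\le\Omega/2$. Since $\delta\ge1/2\Omega$, the block ends with $w\ge\Omega/4$, and hence with $V\ge\Omega/8$. No reset of the second kind occurs either.

**Lower bound.** If $W^*\in\mathcal G$, the preceding argument gives $N=0$. Also $G\le G^*\le M$, so $\Sigma$ holds. By eq. (B1), the left side of eq. (C2) is at least $\exp(-Cne^{-c\Omega^3})$.

**Upper bound.** Put

$$
q=Q^*\Big(\sup_{s\le\delta}\|B^*_s\|>\Omega/8\Big)\le Ce^{-c\Omega^3}.
$$

Given the past, a block contains a reset with probability at most $q$. If it contains $k$ resets, at least $k-1$ are of the first kind. Each of these requires a new large increment, starting from a state with $V\ge0$. By the strong Markov property of $B^*$, the conditional probability of at least $k$ resets in the block is at most $q^{\max(1,k-1)}$. Conditioning block by block gives

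$$
\langle2^{dN}\rangle_{Q^*}\le\Big(1+\sum_{k\ge1}2^{dk}q^{\max(1,k-1)}\Big)^n\le\exp(Cne^{-c\Omega^3}).
$$

Finally $n\le2\Omega t$. Decreasing $c$ and increasing $\Omega_0$ absorbs the factor $C\Omega$ and proves eq. (7). ∎

## Appendix D

In this appendix we prove the corollary and the rest of Theorem 2.

**The tail at fixed time.** Take $\theta=H/t$. Laplace inversion of eq. (5) gives

$$
P_0\big((H,\infty)\times\mathbb R^d\big)=e^{-H^2/2t}\int\frac{dy}{2\pi}\,e^{-ty^2/2}\,\frac{\cosh^{d/2}(t\sqrt{\theta+iy})}{\theta+iy}.
$$

We have $|\sqrt{\theta+iy}-\sqrt\theta|\le|y|/2\sqrt\theta$. By dominated convergence, the integral is asymptotic to

$$
\frac{2^{-d/2}e^{dt\sqrt\theta/2}}{\theta\sqrt{2\pi t}} .
$$

By eq. (8), the tails of $P$ and $P_0$ differ by at most $e^{-\theta H}Z(\theta)e^{-c\theta^{3/2}}$. This is a relative error $O(\theta e^{-c\theta^{3/2}})$, which proves eqs. (9) and (10).

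**Long times.** Write $h_t=h(0,t)$. In eq. (4) for $h_{t+s}$, first optimize over $[t,t+s]$ alone, and then continue optimally over $[0,t]$. The junction point is independent of the noise before time $t$. By stationarity, $h_{t+s}$ stochastically dominates the sum of independent copies of $h_t$ and $h_s$. The constant path shows that $h_t$ dominates a centred Gaussian variable of variance $t$.

Put $\Lambda_t(\theta)=t^{-1}\ln\langle e^{\theta h_t}\rangle\ge\theta^2/2$. By superadditivity, $\Lambda_t\to\Lambda=\sup_t\Lambda_t$ for $\theta\ge0$. Equation (7) gives eq. (11), and convexity then shows that $\Lambda$ is finite and continuous on $[0,\infty)$. The $\Lambda_t$ are nondecreasing in $\theta$, so the convergence is locally uniform.

Chernoff's inequality gives

$$
\frac1t\ln\mathrm{Prob}(h_t\ge vt)\le-\sup_{\theta\ge0}[\theta v-\Lambda(\theta)] .
$$

For the converse, fix $T$. Bound $h_t$ from below by $\lfloor t/T\rfloor$ independent copies of $h_T$ and an independent remainder. The remainder is nonnegative with probability at least $\frac12$. For any $v'>v$, Cramér's theorem gives

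$$
\liminf_{t\to\infty}\frac1t\ln\mathrm{Prob}(h_t\ge vt)\ge-\sup_{\theta\ge0}[\theta v'-\Lambda_T(\theta)] .
$$

Only $\theta\le2v'$ matters in this supremum, so we may let $T\to\infty$ and then $v'\downarrow v$. The rate function is therefore $\sup_{\theta\ge0}[\theta v-\Lambda(\theta)]$.

Outside $[v/2,2v]$ the bracket is at most $3v^2/8$, while at $\theta=v$ it is $v^2/2-O(\sqrt v)$. So for large $v$ we may insert eq. (11). Expanding about $\theta=v$ gives eq. (12).

**The removed fraction.** Set $\theta=0$. By eq. (A4), $\rho(t)=\mathrm{Prob}(\Xi>1)$, where

$$
\Xi=\sup_{\eta\ne0,\ \eta(t)=0}\frac{2G(\eta)}{\int|\dot\eta|^2}.
$$

The spectral representation of $K$ gives

$$
\mathrm{Var}\,G(\eta)=\int_0^t\!\int|e^{ik\cdot\eta}-1-ik\cdot\eta|^2\,\hat K(dk)\,ds\le\frac\kappa4\int_0^t|\eta|^4ds .
$$

This bound is asymptotically attained by small paths along a direction that realizes $\kappa$.

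We therefore maximize $\int\phi^4/(\int\dot\phi^2)^2$ over scalar functions with $\phi(t)=0$. A nonnegative maximizer exists by compactness. After rescaling amplitude and time, it solves $\ddot\phi=-2\phi^3$ with $\phi(0)=1$ and $\dot\phi(0)=0$. Thus $\dot\phi^2=1-\phi^4$, and its first zero is at $T=\varpi/2$.

The relations $\int\dot\phi^2=2\int\phi^4$ and $\int(\dot\phi^2+\phi^4)=T$ show that the ratio equals $3/4T$ on $[0,T]$. On $[0,t]$ it equals $12t^3/\varpi^4$. Hence the supremum of the variances of the process defining $\Xi$ is

$$
\sigma_t^2=12\kappa t^3/\varpi^4 .
$$

Single paths now give $\rho(t)\ge\mathrm{Prob}(\sigma_t\zeta>1)$, where $\zeta$ is a standard normal variable. In particular $\rho(t)>0$ for all $t>0$.

For the upper bound, write

$$
G(\eta)=-\int_0^t\left[\nabla W(s,\eta)-\nabla W(s,0)\right]\cdot\dot\eta\,ds .
$$

Since $\int|\eta||\dot\eta|\le t\int|\dot\eta|^2$, it follows that

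$$
\Xi\le2t\sup_{s\le t,\ y\ne0}\frac{|\nabla W(s,y)-\nabla W(s,0)|}{|y|}.
$$

This Gaussian supremum is almost surely finite, so it has finite mean. By Brownian scaling the mean is $C\sqrt t$. Thus $\langle\Xi\rangle\le Ct^{3/2}$, and for small $t$ Borell–TIS gives

$$
\rho(t)\le\exp\left[-\frac{(1-Ct^{3/2})^2}{2\sigma_t^2}\right].
$$

The two bounds prove eq. (13).

**The error at short times.** By eqs. (6) and (A6) and Hölder's inequality, $\int|P-P_0|\le C_r\,\rho(t)^{1-1/r}$ for $t\le1$ and every $r>1$. This gives the last inequality in eq. (14). The middle inequality holds because $P\ge0$.

For the first inequality, write $Z=Z_+-Z_-$, where $Z_\pm$ are the transforms of the positive and negative parts of the height marginal. Put $\theta_r=r-\pi^2/4t^2$. For fixed $r>0$ and $t\to0$,

$$
Z(\theta_r)=(1+o(1))\,(rt^2/\pi)^{d/2}e^{\theta_r^2t/2}.
$$

Therefore $Z(\theta_1)Z(\theta_3)/Z(\theta_2)^2\to(3/4)^{d/2}<1$. On the other hand, the Cauchy–Schwarz inequality gives

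$$
Z_+(\theta_1)Z_+(\theta_3)\ge Z_+(\theta_2)^2\ge Z(\theta_2)^2 .
$$

So for small $t$, at least one $\theta\in\{\theta_1,\theta_3\}$ satisfies

$$
Z_-(\theta)\ge cZ(\theta)\ge c\,t^de^{\theta^2t/2}.
$$

Let $\theta'=\theta_{1/2}$. The tilt of Appendix A is still defined at $\theta'$, with $\cosh\omega t$ replaced by $\cos(t\sqrt{|\theta'|})$. Equations (A2) and (A6), with $\Omega=1/t$, give

$$
Z_-(\theta')\le\langle e^{\theta'S}|\det J_t|\rangle\le Ct^{-d}e^{\theta'^2t/2}.
$$

Put $\chi=\theta/\theta'\in(0,1)$, so that $1-\chi\ge ct^2$. Hölder's inequality reads $Z_-(\theta)\le m(t)^{1-\chi}Z_-(\theta')^\chi$. Hence

$$
\ln m(t)\ge-\frac{\theta\theta't}{2}-\frac{C\ln(1/t)}{t^2}=-\frac{\pi^4+o(1)}{32\,t^3}.
$$

This completes the proof of Theorem 2. ∎
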